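# WHEN SMALL QUANTUM COHOMOLOGY IS BIG ENOUGH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer and Manin proved that the quantum cohomology of a del Pezzo surface is semisimple already at a generic point of $H^2$. We study this property for arbitrary projective manifolds. Theorem 1.1.1 shows that Euler multiplication attains its generic eigenvalue multiplicities on every graded subspace that contains $H^2$ and generates the even cohomology ring. Hence semisimplicity of an $n$–fold is decided on the classes of degree at most $n$, and by Theorem 2.3.1 this bound is optimal. Theorem 2.2.2 extends the del Pezzo theorem, with simple spectrum, to all manifolds whose cohomology is generated by divisors and whose class in the Grothendieck ring is a polynomial in the affine line. Theorem 3.3.1 says that a threefold birational to a conic bundle is semisimple exactly when it is rational with $b_3=0$, and that it is then semisimple on $H^2$. This covers all 59 families of Fano threefolds without odd cohomology.

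## §0. Introduction

**0.1. Semisimplicity on $H^2$.** Theorem 3.6.1 of [BaMa] gives more than Dubrovin's conjecture asks for: it finds semisimple points in the parameter space of the *small* quantum product. Only three–point correlators enter there. The Reconstruction Theorem 1.8.3 of [BaMa] needs such a point too, with pairwise distinct canonical coordinates.

Much is now known about the big product. It is generically semisimple for toric manifolds [I1], for even–dimensional intersections of two quadrics [Hu], and for all flag varieties [LLYZ]. Bayer [Ba] treated blow–ups of points, and Iritani [I2] decomposed the big quantum cohomology of an arbitrary blow–up. That decomposition underlies the theory of atoms [KKPY]. However, its change of variables does not preserve $H^2$, so it does not directly compare small products. A small version is checked on examples in [BBS].

Semisimplicity on $H^2$ has been established class by class. It is known for toric Fano manifolds [OT] and (co)minuscule spaces [CMP], and Ciolli [Ci] verified it for 36 of the 59 families of Fano threefolds with $b_3=0$. It can fail when the big product is semisimple ([GMS], [Hu]). We show that no such failure is possible when divisors generate the cohomology, and in particular in dimension at most three.

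**0.2. Notation.** Let $V$ be a connected smooth complex projective variety of dimension $n$. Put $H=H(V)=H^{ev}(V,\mathbf C)$. Choose a basis $\Delta_a\in H^{2p_a}$ with $\Delta_0=1$, and let $\Delta^a$ be the dual basis. The letter $\beta$ denotes an effective class in $H_2(V,\mathbf Z)/(tors)$.

Introduce a variable $x_a$ of weight $1-p_a$ for each $a$ with $p_a\ne1$, and give $q^\beta$ the weight $(c_1(V),\beta)$. Let $R=R(V)$ be the ring spanned by the homogeneous series $\sum_\beta P_\beta(x)q^\beta$ with polynomial coefficients $P_\beta$. It is an integral domain. It carries commuting derivations
$$\partial_a=\partial/\partial x_a\quad(p_a\neq1),\qquad \partial_a q^\beta=(\Delta_a,\beta)\,q^\beta\quad(p_a=1).$$
The quantum product on $H\otimes R$ is
$$\Delta_a\circ\Delta_b=\sum_{\beta,c}\big\langle\Delta_a\Delta_b\Delta_c\,e^{\sum_{p_k\ge2}x_k\Delta_k}\big\rangle_\beta\,\Delta^c\,q^\beta. \tag{0.1}$$
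Let $M_a$ be the matrix of $\Delta_a\circ$. Associativity, symmetry of the correlators, and the divisor and identity axioms give
$$[M_a,M_b]=0,\qquad \partial_aM_b=\partial_bM_a. \tag{0.2}$$

The Euler field is $E=\sum E^a\Delta_a=c_1(V)+\sum(1-p_a)x_a\Delta_a$. Let $U$ be the matrix of $E\circ$, and put $\mu\Delta_a=p_a\Delta_a$. The dimension axiom says that $\sum_bE^b\partial_bM_a=p_aM_a+[M_a,\mu]$. Together with (0.2), this yields
$$\partial_aU=M_a+[M_a,\mu]. \tag{0.3}$$

A *slice* is a graded subspace $W\subset H$ containing $H^0\oplus H^2$. We take the basis adapted to $W$. Setting $x_a=0$ for $\Delta_a\notin W$ gives a domain $R_W$. Let $K_W$ be an algebraic closure of its fraction field, and put $A_W=(H\otimes K_W,\circ)$.

We call $V$ *semisimple on $W$* if $A_W$ is semisimple. We call it *tame on $W$* if $U$ has simple spectrum on $A_W$, which is a stronger condition. "Semisimple" alone refers to $W=H$. "On $H^2$" refers to $W=H^0\oplus H^2$, where $U=x_0+c_1(V)\circ$. For a Fano manifold, tameness on $H^2$ means that $c_1(V)\circ$ has simple spectrum for all $q$ in a dense Zariski open subset of the parameter torus.

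Let $A$ be a finite–dimensional commutative algebra over an algebraically closed field, with local factors of dimensions $m_1,\dots,m_k$. Its *type* is
$$\theta(A)=T^{m_1}+\dots+T^{m_k}\in\mathbf Z[T].$$
It is unchanged by extension of the field. Put $\theta(V)=\theta(A_H)$. Thus $V$ is semisimple if and only if $\theta(V)\in\mathbf Z\,T$.

**0.3. Plan of the paper.** In §1 we prove the basic result, Theorem 1.1.1: a slice that generates the algebra already has the generic type. It also gives a necessary and sufficient condition for tameness on a slice.

In §2 we combine this with Iritani's theorem and extend the del Pezzo theorem to all dimensions. We then show that the degree bound of §1 cannot be lowered.

Threefolds occupy §3. We determine the eigenvalue multiplicities of the generic small $c_1\circ$ for every rational threefold, and we classify the semisimple threefolds that are birational to conic bundles. The classification of all semisimple threefolds is not achieved here. The remaining cases are described in 3.4.

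## §1. Generating slices

**1.1. The comparison theorem.** No positivity of $c_1(V)$ and no convergence is assumed in this section.

**1.1.1. Theorem.** *Let $W$ be a slice.*

*a) Assume that $W$ generates the $K_W$–algebra $A_W$. Then $\theta(A_W)=\theta(V)$, and different local factors of $A_W$ carry different eigenvalues of $U$. Thus $U$ has the same eigenvalue multiplicities on $A_W$ as on $A_H$.*

*b) The assumption of a) holds if $W$ generates the ring $(H,\cup)$.*

*c) $V$ is tame on $W$ if and only if $V$ is semisimple and $W$ generates $A_W$.*

**1.1.2. Corollary.** *Suppose that $H^2$ generates $(H,\cup)$, as it always does for $n\le3$. Then the following are equivalent: $V$ is semisimple; $V$ is semisimple on $H^2$; $V$ is tame on $H^2$.*

*For every $V$ of dimension $n\geq2$, the same holds with $H^2$ replaced by the slice $\bigoplus_{2p\le n}H^{2p}$.*

**Proof.** By hard Lefschetz, an ample class maps $H^{2p-2}$ onto $H^{2p}$ when $2p>n$. This gives the assertions about generation. Semisimplicity on any slice implies semisimplicity, because the discriminant of the trace form then has a nonzero specialization. The rest is b) and c). ∎

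The idea of the proof of a) is as follows. Each direction transverse to $W$ is a polynomial in the directions along $W$. The Hamiltonian vector fields of these relations preserve the spectral cover and move it off the slice. Hence the cover is a product in the transverse directions, and its components cannot split.

The generation hypothesis is familiar from the reconstruction theorems of [KoMa] and [HeMa]. The three lemmas below are known in substance, and we prove them in the form that we need.

**1.2. Derivatives of the eigenvalues.** The first lemma is the usual description of canonical coordinates, without the assumption of semisimplicity.

**1.2.1. Lemma.** *Let $F$ be an algebraically closed field of characteristic zero with a derivation $\partial$. Let $A$ be a commutative unital algebra structure on $F^N$. Suppose that the multiplication matrices $U,M$ of two elements $E,X$ satisfy $\partial U=M+[M,\mu]$ for some matrix $\mu$. Then*
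$$\partial\,\chi(E)=\chi(X)$$
*for every $F$–algebra homomorphism $\chi:A\to F$.*

**Proof.** Let $P$ be the projector onto the local factor of $\chi$, and let $m$ be its rank. It commutes with $U$ and $M$. Differentiating $P^2=P$ shows that $\partial P$ exchanges the image and the kernel of $P$. Hence $\operatorname{tr}(\partial P\cdot U)=0$. Also $\operatorname{tr}(P[M,\mu])=0$. Therefore
$$m\,\partial\chi(E)=\partial\operatorname{tr}(PU)=\operatorname{tr}(PM)=m\,\chi(X).\qquad∎$$

**1.3. Hamiltonian derivations.** Fix $W$ and write $K=K_W$. Number the basis so that $\Delta_1,\dots,\Delta_l$ are the vectors outside $W$, and write $y_j=x_j$ for $1\le j\le l$. Expansion in $y$ embeds $R$ into
$$O=K[[y_1,\dots,y_l]].$$
The derivations $\partial_a$ with $\Delta_a\in W$ extend uniquely to $K$, and then coefficientwise to $O$. Together with $\partial_j=\partial/\partial y_j$ they form a commuting family, and (0.2) holds over $O$.

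Put $A=(H\otimes O,\circ)$, so that $A/(y)=A_W$. Let $I$ be the kernel of the surjection $O[\xi]\to A$, $\xi_a\mapsto\Delta_a$. The ring $O[\xi]$ has the Poisson bracket
$$\{f,g\}=\sum_a\Big(\frac{\partial f}{\partial\xi_a}\,\partial_ag-\frac{\partial g}{\partial\xi_a}\,\partial_af\Big).$$

**1.3.1. Lemma** (cf. [GK], [HMT]). *We have $\{I,I\}\subset I$.*

**Proof.** By (0.2), the operators $\nabla_a=z\partial_a+M_a$ on $H\otimes O[z]$ commute. For $f=\sum f_\alpha\xi^\alpha$ put $\hat f=\sum f_\alpha\nabla^\alpha$. Modulo $z$, this operator is multiplication by the image of $f$ in $A$. So $f\in I$ if and only if $\hat f$ is divisible by $z$.

Since $[\nabla_a,s]=z\,\partial_as$ for $s\in O$, we have
$$[\hat f,\hat g]\equiv z\,\widehat{\{f,g\}}\pmod{z^2}.$$
For $f,g\in I$ the left side is divisible by $z^2$. Hence $\{f,g\}\in I$. ∎

Consequently, for each $f\in I$ the map $\{f,\cdot\}$ induces a derivation of the ring $A$.

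**1.3.2. Lemma** (after Zariski [Za]). *Let $A$ be a finite commutative $O$–algebra with $\mathbf Q$–linear derivations $D_1,\dots,D_l$ such that $D_jy_k=\delta_{jk}$. Then $A_{red}/(y)$ is reduced.*

**Proof.** For any derivation $D$, the map $b\mapsto\sum_i t^iD^ib/i!$ is a ring homomorphism $A\to A[[t]]$. A nilpotent series has nilpotent coefficients, so $D$ preserves the nilradical. Thus the $D_j$ act on $B=A_{red}$.

The ring $B$ is $y_1$–adically complete. Hence
$$\phi(b)=\sum_i(-y_1)^iD_1^ib/i!$$
is a ring endomorphism of $B$. We have $\phi(y_1)=0$ and $\phi(b)\equiv b \bmod y_1$, so $\ker\phi=y_1B$. Thus $B/y_1B$ embeds into $B$ and is reduced. The derivations $D_2,\dots,D_l$ descend to $B/y_1B$, and we conclude by induction. ∎

**1.4. Proof of Theorem 1.1.1.** a) By Nakayama's lemma, $W$ generates the $O$–algebra $A$. So for each $1\le j\le l$ the ideal $I$ contains an element
$$f_j=\xi_j-g_j,\qquad g_j\in O[\xi_a:\ \Delta_a\in W].$$
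We have $\partial_ay_k=0$ for $\Delta_a\in W$. Hence the derivations $D_j=\{f_j,\cdot\}$ of $A$ satisfy $D_jy_k=\delta_{jk}$. By Lemma 1.3.2, $A_{red}/(y)$ is reduced.

Since $O$ is complete, the local factors of $A_W$ lift to a decomposition $A=\prod A_i$. Each $A_i$ is free over $O$, say of rank $m_i$. The ring $(A_i)_{red}/(y)$ is a nonzero reduced quotient of the local algebra $A_i/(y)$, so it equals $K$. By Nakayama's lemma again, $O\to(A_i)_{red}$ is surjective. It is injective because $O$ is reduced and $A_i$ is free.

Thus $A_i$ is an extension of $O$ by a nilpotent ideal. Over an algebraic closure of the fraction field of $O$, it therefore remains local, of dimension $m_i$. That field contains $R$, so
$$\theta(V)=\sum T^{m_i}=\theta(A_W).$$

Now let $\chi,\chi'$ be characters of $A_W$ with $\chi(E)=\chi'(E)$. By (0.3) and Lemma 1.2.1, they agree on $W$. Hence $\chi=\chi'$. Applying this also to the slice $H$ gives the last assertion of a).

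b) Choose monomials in the $\Delta_a\in W$ whose cup products form a basis of $H$. The determinant of the corresponding quantum products has a nonzero coefficient at $q^0$. So these products form a basis of $A_W$.

c) The "if" part follows from a). Conversely, suppose that $U$ has simple spectrum on $A_W$. Then $A_W$ is semisimple and is generated by $E$. Along the slice, $E$ lies in $W\otimes K_W$, so $W$ generates $A_W$. The discriminant of the trace form is nonzero on the slice, so $V$ is semisimple. ∎

**1.5. Remark.** The proof applies unchanged to the Frobenius submanifold $\bigoplus H^{p,p}$ of [BaMa], Theorem 1.8.1. So the hypothesis of their Reconstruction Theorem is equivalent to generic semisimplicity together with generation of the generic small *quantum* algebra by divisors.

## §2. Blow–ups and manifolds of polynomial class

**2.1. Additivity of the type.** The next proposition is a numerical form of the additivity of atoms [KKPY]. Its second formula also follows from [IK]. We derive both from Iritani's theorem.

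**2.1.1. Proposition.** *Let $\pi:\tilde V\to V$ be the blow–up of a connected smooth subvariety $Z$ of codimension $r\ge2$. Let $N$ be any vector bundle of rank $r$ on $Z$. Then*
$$\theta(\tilde V)=\theta(V)+(r-1)\,\theta(Z),\qquad\theta(\mathbf P(N))=r\,\theta(Z). \tag{2.1}$$

**Proof.** We first state [I2], Theorem 1.1 and Corollary 1.2, with the odd variables set to zero and curve classes taken modulo torsion.

Let $D$ be the exceptional divisor, $i:Z\to V$ the inclusion, and $\tilde\tau$ the general element of $H(\tilde V)$, with coordinates $\tilde x_k$. Consider the domain
$$\mathcal R=\mathbf C((s))[[Q]][[\tilde x]],$$
where $Q$ is the Novikov variable of $V$. The theorem provides classes $\tau\in H(V)\otimes\mathcal R$ and $\sigma_1,\dots,\sigma_{r-1}\in H(Z)\otimes\mathcal R$ whose joint Jacobian matrix with respect to $\tilde x$ is invertible. They define homomorphisms to $\mathcal R$ from $R(\tilde V)$, from $R(V)$, and from $r-1$ copies of $R(Z)$. These send each $x_a$ to the corresponding coordinate of $\tilde\tau$, $\tau$ or $\sigma_j$, and send $q^\beta$ respectively to
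$$Q^{\pi_*\beta}s^{(r-1)(D,\beta)}e^{(\tilde\tau,\beta)},\qquad Q^\beta e^{(\tau,\beta)},\qquad Q^{i_*\beta}s^{(c_1(N_{Z/V}),\beta)}e^{(\sigma_j,\beta)}.$$
After these base changes, the quantum algebra of $\tilde V$ is isomorphic to the product of the other $r$ algebras.

To get the first formula, it suffices to show that all these homomorphisms are injective. For $\tilde V$ this is clear, since different $\beta$ give different monomials in $Q$ and $s$.

Let $\varphi$ be one of the others. By the chain rule and the invertibility of the Jacobian, $\ker\varphi$ is stable under all $\partial_a$. Suppose that it contains a series with $P_\beta\ne0$. After differentiating in the $x_a$ and rescaling, we may assume that $P_\beta=1$.

Measure degrees by an ample class of $V$, and fix $d$ larger than the degree of $\beta$. There are finitely many effective classes of degree at most $d$. So some polynomial in the divisor derivations fixes $q^\beta$ and kills every other $q^{\beta'}$ of degree at most $d$. Hence $\ker\varphi$ contains the sum of $q^\beta$ and a series with terms of degree greater than $d$. This is impossible, because $\varphi(q^\beta)$ has order less than $d$ in $Q$.

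For the second formula, consider
$$P=\mathbf P(N\oplus\mathcal O)\times\mathbf P^1\ \supset\ Y=Z\times\mathbf P^1\ \supset\ Z\times\{0\},$$
where $Z$ is embedded as the zero section of $N$. We can blow up the product of the ideals of $Y$ and $Z\times\{0\}$ in two ways. Blowing up $Z\times\{0\}$ and then the strict transform of $Y$ gives the type
$$\theta(P)+r\,\theta(Z)+(r-1)\,\theta(Y).$$
Blowing up $Y$ and then the preimage $\mathbf P(N)$ of $Z\times\{0\}$, which has codimension two, gives
$$\theta(P)+(r-1)\,\theta(Y)+\theta(\mathbf P(N)).$$
Comparing the two proves the formula. ∎

**2.2. The Grothendieck ring.** Let $\mathbf L\in K_0(Var_{\mathbf C})$ be the class of the affine line. By Bittner's theorem [Bi], the group $K_0(Var_{\mathbf C})$ is generated by the connected smooth projective varieties, subject only to the relations $[\tilde V]-[D]=[V]-[Z]$. Thus (2.1) has the following consequence.

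**2.2.1. Corollary.** *The type extends to an additive map $\theta:K_0(Var_{\mathbf C})\to\mathbf Z[T]$ with $\theta(1)=T$ and $\theta(\mathbf L\,x)=\theta(x)$.*

**2.2.2. Theorem.** *Suppose that $[V]$ is congruent to an integer modulo $\mathbf L-1$; for instance, $[V]\in\mathbf Z[\mathbf L]$. Then $V$ is tame on every slice that generates $(H,\cup)$. In particular, if $H$ is generated by divisors, the small quantum cohomology of $V$ is generically semisimple, and $c_1(V)\circ$ has generically simple spectrum.*

**Proof.** By Corollary 2.2.1, $\theta(V)\in\mathbf Z\,T$. Apply Theorem 1.1.1. ∎

The last statement covers the following manifolds, Fano or not:

- all rational surfaces and all projective toric manifolds;
- the moduli spaces $\overline M_{0,m}$ (by [Ke]);
- Bott–Samelson varieties and smooth Schubert varieties in $G/B$.

**2.2.3. Remark.** Suppose that $H(V)$ is generated by $H^2$ and that $H(V)\to H(Z)$ is onto. Then $H(Z)$ and $H(\tilde V)$ are generated by $H^2$ as well. By Theorem 1.1.1, the first formula (2.1) then holds for the eigenvalue multiplicities of the generic *small* operators $c_1\circ$, without any semisimplicity assumption.

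**2.3. Optimality.** The slice in Corollary 1.1.2 cannot be shortened in any dimension in which it is larger than $H^0\oplus H^2$.

**2.3.1. Theorem.** *For every $n\ge4$ there is a Fano $n$–fold which is semisimple, but is not semisimple on the slice $W=\bigoplus_{2p\le n-2}H^{2p}$.*

**Proof.** Put $m=\lfloor n/2\rfloor$, and let $X\subset\mathbf P^{2m+2}$ be a smooth intersection of two quadrics. Take $V=X$ if $n$ is even, and $V=X\times\mathbf P^1$ if $n$ is odd.

Semisimplicity of $X$ is a theorem of Hu [Hu]. It can also be seen as follows. The blow–up of $\mathbf P^{2m+2}$ along $X$ is a family of odd–dimensional quadrics over $\mathbf P^1$. By Tsen's theorem it is a product over a dense open set. Every complex quadric has class in $\mathbf Z[\mathbf L]$, hence so does the blow–up. Corollary 2.2.1 and (2.1) now show that $X$ and $V$ are semisimple.

The monodromy group $G$ of $X$ is the Weyl group of type $D_{2m+3}$. It acts on the primitive part of $H^{2m}(X)$ by the reflection representation $\rho$ ([De]; see also [Hu]). So $H(V)$ is a sum of trivial representations and one or two copies of $\rho$. The group $G$ preserves the correlators, and it fixes $W$ and $H_2(V)$ pointwise. Hence it acts on $A_W$ by $K_W$–algebra automorphisms.

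If $A_W$ were semisimple, $G$ would permute its primitive idempotents. Some orbit would then span a representation $1\oplus\rho^{\oplus k}$ with $k\ge1$. On it, the element $\operatorname{diag}(-1,\dots,-1,1)\in G$ has trace $1-k(2m+1)<0$. This is impossible for a permutation. ∎

## §3. Threefolds

**3.1. Rational threefolds.** By §1, the type of a threefold records the eigenvalue multiplicities of the generic small operator $c_1\circ$ on $H$.

We will use two known necessary conditions. A semisimple manifold has no odd cohomology [HMT]. It is also rationally connected; this observation of Galkin is proved in [LZZ], Proposition 2.2.

Let $V$ be a threefold with $h^{1,0}=h^{3,0}=0$. Its intermediate Jacobian $J(V)$ is principally polarized, and it decomposes uniquely into irreducible factors. Let $j(V)$ be their number. Blowing up a point does not change $J(V)$. Blowing up a smooth curve multiplies it by the Jacobian of the curve, which is irreducible if the genus is positive [CG].

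**3.1.1. Lemma.** *The class of $\theta(V)-j(V)\,T^2$ modulo $\mathbf Z\,T$ is a birational invariant of such threefolds.*

**Proof.** By weak factorization through projective manifolds [AKMW], it suffices to consider one blow–up. If the center is a point or a rational curve, then by (2.1) $\theta$ increases by $2T$, and $j$ is unchanged. A curve of positive genus has no quantum corrections, so its type is $T^2$. Blowing it up adds $T^2$ to $\theta$ and $1$ to $j$. ∎

Since $\theta(\mathbf P^3)=4T$, Lemma 3.1.1 and Theorem 1.1.1 give the following result.

**3.1.2. Theorem.** *Let $V$ be a smooth projective rational threefold. At the generic point of $H^2$, the operator $c_1(V)\circ$ on $H^{ev}(V)$ has exactly $j(V)$ double eigenvalues, and all its other eigenvalues are simple. In particular, $V$ is tame on $H^2$ if and only if $b_3(V)=0$.*

**3.1.3. Corollary.** *A Fano threefold is semisimple if and only if $b_3=0$. All 59 families with $b_3=0$ are tame on $H^2$.*

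**Proof.** Necessity is [HMT]. Fano threefolds with $b_3=0$ are rational by the classification (see [LZZ], Lemma A.1), so Theorem 3.1.2 applies. ∎

All these threefolds have full exceptional collections ([Ci], Proposition 1). So Corollary 3.1.3 completes the verification begun in [Ci].

**3.2. Conic bundles.** Let $S$ be a smooth projective rational surface. A *standard conic bundle* is a flat conic bundle $\pi:X\to S$ of relative Picard number one, with $X$ smooth and projective. We need the following classical facts; [Pr] is a survey of them.

(i) ([AM], [Sa].) Suppose that the Brauer class of a conic over $\mathbf C(S)$ has a ramification curve $\Gamma\subset S$ with at most nodes. Then the conic is the generic fiber of a standard conic bundle over $S$ with discriminant $\Gamma$.

(ii) ([Sa].) The fibers over smooth points of $\Gamma$ are pairs of distinct lines. Every smooth rational component of $\Gamma$ meets the rest of $\Gamma$ in at least two points. Moreover, $\pi_*(K_{X/S}^2)=-\Gamma$.

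(iii) ([Sh].) If $S$ is $\mathbf P^2$ or a Hirzebruch surface, and $J(X)$ is a product of Jacobians of curves, then $X$ is rational.

We now use Theorem 1.1.1 in the opposite direction: a computation with the small product will show that the big one is not semisimple. Quantum cohomology is also applied to conic bundles in [CKPZ], in connection with Shokurov's rationality conjecture. The next proposition implies that $X$ is irrational, and we claim no priority for that consequence.

**3.2.1. Proposition.** *Let $X\to S$ be a standard conic bundle such that $N=K_S+\frac12\Gamma$ is nef. Then $\deg\theta(X)\ge b_2(S)+2\ge3$.*

**Proof.** By Theorem 1.1.1, it suffices to find an eigenvalue of this multiplicity for the generic small $c_1(X)\circ$.

*Step 1: the coefficient ring.* We omit $\pi^*$ from the notation and put $h=-K_{X/S}$. Since $\pi_*h=2$, a dimension count gives $H(X)=H(S)\oplus hH(S)$. By (ii),
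$$h^2=-\tfrac12\Gamma h+b,\qquad b\in H^4(S).$$
The curve $\Gamma$ is not empty, because $K_S$ is not nef. Let $\ell$ be the class of a line in a singular fiber. Then $(h,\ell)=(c_1(X),\ell)=1$, and the effective classes killed by $\pi_*$ are the multiples of $\ell$.

Let $\Lambda$ be the ring of all series $\sum c_\gamma Q^\gamma$ over the effective classes $\gamma$ of $S$. It is local, with maximal ideal $\mathfrak m$, and it is complete for the degree filtration. A class $\beta$ is determined by $(c_1(X),\beta)$ and $\pi_*\beta$. So we may write
$$q^\beta=t^{(c_1(X),\beta)}Q^{\pi_*\beta}.$$
By homogeneity, the matrix of the small $c_1(X)\circ$ equals $t\cdot t^{-\mu}U_1t^{\mu}$, where $U_1$ is its value at $t=1$. Thus we may set $t=1$ without changing the multiplicities. We obtain a $\Lambda$–algebra $A$. For $D\in H^2(S)$, equation (0.3) still holds, with $\partial_DQ^\gamma=(D,\gamma)Q^\gamma$.

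*Step 2: the algebra $A/\mathfrak mA$.* Only the classes $d\ell$ contribute to it. By the divisor axiom, $H^2(S)$ acts by the cup product, and hence so does all of $H(S)$. For dimension reasons, the only corrections to $h\circ h$ come from $d=1,2$.

Stable maps of class $\ell$ are lines in singular fibers. Their moduli space is finite over $\Gamma$, so it has the expected dimension one. Over a smooth point of $\Gamma$, such a line is a $(-1)$–curve on the preimage of a curve transverse to $\Gamma$. Its normal bundle is therefore $\mathcal O\oplus\mathcal O(-1)$, and the moduli space is smooth there. These lines sweep out the reduced divisor $\pi^{-1}(\Gamma)$ once, so they contribute $\Gamma$.

Exactly one curve of class $2\ell$ passes through a general point, namely a smooth fiber. It contributes $(h,2\ell)^2=4$. Hence $h\circ h=h^2+\Gamma+4$, that is,
$$(h-2)\circ\big(h+2+\tfrac12\Gamma\big)=b\qquad\text{in }A/\mathfrak mA. \tag{3.1}$$

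It follows that $A/\mathfrak mA\cong H(S)\times H(S)$. In the second factor $h\equiv-2-\frac12\Gamma$ modulo $H^4(S)$, and therefore
$$c_1(X)\equiv-2-N\pmod{H^4(S)}.$$
Lift this factor to a direct factor $A_-$ of $A$. It is free over $\Lambda$ of rank $b_2(S)+2$.

Let $D_i$ be a basis of $H^2(S)$, and let $\eta$ be an ample class on $S$. The images of $1$, the $D_i$ and $\eta\circ\eta$ form a basis of $A_-$. In $A_-$ we thus have
$$c_1(X)=a_0+\sum_ia_iD_i+a\,\eta\circ\eta,\qquad\sum_ia_iD_i\equiv-N \pmod{\mathfrak m}, \tag{3.2}$$
with $a_0,a_i,a\in\Lambda$.

*Step 3: the eigenvalues on $A_-$ coincide.* Order $H_2(S,\mathbf Q)$ by a real ample class whose pairing with it is injective. Let $F\supset\Lambda$ be the field of Hahn series over $\mathbf C$ with exponents in this ordered group. It is algebraically closed. The derivations $\partial_D$ act on it termwise and do not lower the valuation.

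Let $\chi,\chi'$ be characters of $A_-\otimes F$, and put $w=\chi(c_1)-\chi'(c_1)$. By Lemma 1.2.1, $\chi(D)-\chi'(D)=\partial_Dw$ for $D\in H^2(S)$. So (3.2) gives
$$w=\sum_ia_i\,\partial_{D_i}w+a\big(\chi(\eta)+\chi'(\eta)\big)\,\partial_\eta w. \tag{3.3}$$
Since $\eta$ is nilpotent modulo $\mathfrak m$, the values $\chi(\eta)$ and $\chi'(\eta)$ have positive valuation. If $w\ne0$ has leading exponent $\gamma$, comparing leading terms in (3.3) gives
$$(N,\gamma)=-1.$$

Suppose that some difference $w$ is nonzero. Take the product of all nonzero differences of eigenvalues of $c_1\circ$ on $A_-$, counted with multiplicities. Up to sign, it is a coefficient of the characteristic polynomial of $c_1\otimes1-1\otimes c_1$ on $A_-\otimes_\Lambda A_-$. So it lies in $\Lambda$, and its leading exponent is effective. But we have just seen that this exponent pairs negatively with $N$. This contradicts the nefness of $N$. Hence $c_1\circ$ has a single eigenvalue on $A_-$. ∎

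**3.3. Classification.** We can now prove the converse of the last assertion of Theorem 3.1.2 in a much larger class.

**3.3.1. Theorem.** *Let $V$ be a smooth projective threefold birational to a conic bundle over a surface. The following are equivalent:*

*a) the big quantum cohomology of $V$ is generically semisimple;*

*b) the small quantum cohomology of $V$ is generically semisimple, and $c_1(V)\circ$ has generically simple spectrum;*

*c) $V$ is rational and $b_3(V)=0$.*

**Proof.** Corollary 1.1.2 gives a) $\Leftrightarrow$ b), and Theorem 3.1.2 gives c) $\Rightarrow$ b).

Assume a). Then $b_3(V)=0$ and $V$ is rationally connected, so the base of the conic bundle is rational. By embedded resolution, it has smooth projective models on which the ramification curve $\Gamma$ has at most nodes. Choose such a model $S$ with $b_2(S)$ minimal. Let $X\to S$ be a standard conic bundle birational to $V$, as in (i).

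By Lemma 3.1.1, $\deg\theta(X)\le2$. So by Proposition 3.2.1, the class $N=K_S+\frac12\Gamma$ is not nef.

Suppose that $b_2(S)\ge3$. The cone theorem for the klt pair $(S,\frac12\Gamma)$ then gives an irreducible curve $C$ with $C^2<0$ and $(N,C)<0$. There are two cases.

- If $C\not\subset\Gamma$, then $C$ is a $(-1)$–curve and $(\Gamma,C)\le1$.
- If $C\subset\Gamma$, put $k=(\Gamma-C,C)$. Adjunction gives
$$2(N,C)=4p_a(C)-4-C^2+k<0.$$
Hence $p_a(C)=0$. By (ii) we have $k\ge2$, which forces $k=2$ and $C^2=-1$.

In both cases we can contract $C$ to a smooth point, and the image of $\Gamma$ still has at most nodes. This contradicts the choice of $S$.

So $S$ is $\mathbf P^2$ or a Hirzebruch surface. Since $J(V)=0$, weak factorization and uniqueness of the decomposition show that $J(X)$ is a product of Jacobians of curves. By (iii), $X$ is rational, and hence so is $V$. ∎

**3.3.2. Remark.** In dimension four, rationality and the vanishing of $h^{p,q}$ for $p\ne q$ no longer imply semisimplicity. Project an Enriques surface generically to $\mathbf P^4$. Blow up the double points of the image, and then its smooth strict transform. The resulting fourfold has both properties. By (2.1) it is not semisimple, because the last center is not rationally connected.

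**3.4. Question.** *Is every semisimple threefold rational?*

A positive answer would remove the conic bundle hypothesis from Theorem 3.3.1. By the minimal model program, a counterexample would be birational to a terminal Fano threefold of Picard number one, or to a del Pezzo fibration of degree at most three. We have not settled these cases. By Corollary 1.1.2, semisimplicity in each of them is a question about the small product alone.
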